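\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}

\title[Global existence for nearly parallel vortex filaments]{A short proof of global existence\\ for nearly parallel vortex filaments\\ near the square and the regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short common proof of the two existence theorems of V.~Banica and E.~Miot for the Klein--Majda--Damodaran system of nearly parallel vortex filaments. The first concerns symmetric perturbations of a rotating polygon. The second gives a long lifespan for general perturbations of a rotating square. An elementary inequality for plane quadrilaterals shows that near the square the energy is comparable to a conserved quantity. This removes all the growth estimates from the proof, and shows that the lifespan is in fact infinite.
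\end{abstract}

\maketitle

\section{Introduction}

In the model of R.~Klein, A.~Majda and K.~Damodaran \cite{KMD}, vortex filaments that are nearly parallel to the vertical axis evolve according to
\begin{equation}\label{syst}
i\partial_t\Psi_j+\Gamma_j\partial_\sigma^2\Psi_j+\sum_{k\neq j}\Gamma_k\frac{\Psi_{jk}}{|\Psi_{jk}|^2}=0 .
\end{equation}
The $j$-th filament has circulation $\Gamma_j\in\R$ and crosses the plane of height $\sigma\in\R$ at the point $\Psi_j(t,\sigma)\in\C$. We write $z_{jk}=z_j-z_k$ for any family $(z_j)_j$. By a solution we mean a continuous map without collisions ($\Psi_{jk}\neq0$ for $j\neq k$) that satisfies \eqref{syst} in the sense of distributions.

Straight filaments $\Psi_j=X_j(t)$ move like point vortices in the plane. The example that concerns us is the regular polygon of radius $1$,
\[
X_j(t)=e^{i\omega t+2\pi ij/N},\qquad \Gamma_j=1,\qquad 1\leq j\leq N,
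\]
with $\omega=(N-1)/2$. One may add a central vortex $X_0=0$ of circulation $\Gamma_0$, and then $\omega=(N-1)/2+\Gamma_0$. In both cases
\begin{equation}\label{releq}
\sum_{k\neq j}\Gamma_k\frac{X_{jk}}{|X_{jk}|^2}=\omega X_j\quad\text{for all }j.
\end{equation}

C.~Kenig, G.~Ponce and L.~Vega \cite{KPV} obtained global solutions for small $H^1$ perturbations of the co-rotating pair and of the equilateral triangle. Their proof rests on a nonnegative energy, built from the function
\[
a(x)=x-1-\ln x,
\]
which is conserved when all the distances $|X_{jk}|$ are equal. V.~Banica and E.~Miot \cite{BM} (see also the survey \cite{BM2}) went beyond this setting in two directions, treating symmetric perturbations of any regular polygon and general perturbations of the square. Our aim is to derive both results from one short argument. The travelling waves and collisions constructed in \cite{BM} are a separate matter and are not discussed here.

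\medskip

We begin with the perturbations that rotate and dilate the polygon at each height. The following is \cite[Theorem 1.1]{BM}.

\begin{theorem}\label{thm:polygon}
There is an absolute constant $\eta_1>0$ with the following property. Let $(X_j)_j$ be the regular polygon with $N\geq2$ vertices, with or without its center, and let $\omega>0$. If $\Phi_0\in H^1_{\rm loc}(\R)$ satisfies
\[
\frac12\int|\partial_\sigma\Phi_0|^2+\frac\omega2\int a(|\Phi_0|^2)\leq\eta_1\sqrt\omega,
\]
then Syst.~\eqref{syst} has a unique global solution $\Psi_j=X_j\Phi$ with $\Phi(0)=\Phi_0$ and $\Phi-\Phi_0\in C(\R,H^1(\R))$. For $j\neq k$ it satisfies
\begin{equation}\label{sep}
\frac34\leq\frac{|\Psi_{jk}(t,\sigma)|}{|X_{jk}(t)|}\leq\frac54,\qquad t,\sigma\in\R.
\end{equation}
If $\Phi_0\to1$ as $|\sigma|\to\infty$, then $\Psi_j(t,\sigma)\to X_j(t)$ for every $t$. If $\Phi_0\in1+H^1(\R)$, then $\Psi_j-X_j\in C(\R,H^1(\R))$.
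\end{theorem}

\begin{remark}
The threshold is written in \cite{BM} without the factor $\sqrt\omega$. For $\omega\geq1$, which includes every polygon with $N\geq3$ and $\Gamma_0\geq0$ or no center, our hypothesis is therefore weaker. For small $\omega$ the factor is necessary. Indeed, if $f$ has finite energy and $f(0)=1/2$, then $\Phi_0(\sigma)=f(\sqrt\omega\,\sigma)$ has energy of order $\sqrt\omega$ and violates \eqref{sep} at $t=0$.
\end{remark}

We turn to the square without its center, so that $N=4$ and $\omega=3/2$. No symmetry is now imposed on the perturbation. The energy is\footnote{In \cite{BM} the second sum is written over $j\neq k$. Counting each pair twice gives a quantity between $\E$ and $2\E$, so the convention is immaterial.}
\[
\E(t)=\frac12\sum_j\int|\partial_\sigma\Psi_j|^2\,d\sigma+\frac12\sum_{j<k}\int a\left(\frac{|\Psi_{jk}|^2}{|X_{jk}|^2}\right)d\sigma .
\]

\begin{theorem}\label{thm:square}
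There is an absolute constant $\eta_2>0$ with the following property. Let $(X_j)_j$ be the rotating square, and let $\Psi_j(0)=X_j(0)+u_{j,0}$ with $u_{j,0}\in H^1(\R)$ and $\E(0)\leq\eta_2$. Then Syst.~\eqref{syst} has a unique global solution with this initial datum such that $\Psi_j-X_j\in C(\R,H^1(\R))$. It satisfies \eqref{sep}, and
\[
\E(t)\leq\frac83\,\E(0),\qquad t\in\R.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:square} contains \cite[Theorem 1.2]{BM}. There one assumes that
\[
\tilde\E_0=\max\Big\{\E(0),\ \tfrac12\|u_{1,0}+u_{3,0}\|_{L^2}^2+\tfrac12\|u_{2,0}+u_{4,0}\|_{L^2}^2\Big\}
\]
is small, and one obtains a unique solution satisfying \eqref{sep} up to a time
\[
T\geq C\min\Big\{\tilde\E_0^{-1/4}\big(\max_{j,k}\|u_{j,0}-u_{k,0}\|_{L^2}\big)^{-1/2},\ \tilde\E_0^{-1/3}\Big\},
\]
with $T=\infty$ for parallelograms, that is, when $u_{1,0}+u_{3,0}=u_{2,0}+u_{4,0}=0$. Here $T=\infty$ in all cases, and only $\E(0)$ has to be small. We have not found this stronger statement in the literature.
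\end{remark}

The difficulty with the square is that $\E$ is not conserved. Banica and Miot write it as a conserved quantity plus an error made of the squared $L^2$ norms of $\Psi_1+\Psi_3$ and $\Psi_2+\Psi_4$ \cite[Proposition 3.2]{BM}. They then follow this error in time. This requires a cancellation in the linearized equations, bounds on the quadratic remainders, a growth estimate for the differences of the perturbations, and a bootstrap. We use a variant of their identity, but we never differentiate the error. Instead we observe that, at each point, it is at most $5/8$ of the potential energy density (Lemma \ref{lemma:quad}), so it can be absorbed. Both theorems then follow from a single statement on Schr\"odinger systems with a nonnegative potential (Lemma \ref{lemma:well}).

Lemma \ref{lemma:quad} is an explicit form of a classical fact about point vortices: the square is a nondegenerate minimum of the Hamiltonian at fixed angular impulse, modulo rotations. See \cite{CS,KY,R} for this approach to stability. The reduction to a scalar equation in Theorem \ref{thm:polygon} is taken from \cite{BM}. As in that paper, we solve in an affine space modelled on $H^1$, following P.~E.~Zhidkov \cite{Z} and P.~G\'erard \cite{G}. Conservation of energy is proved without regularization, in the spirit of T.~Ozawa \cite{O}. The truncation of the potential and the Modica--Mortola type bound \eqref{sup} are standard devices. None of these works is needed to check the proofs.

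\medskip

Section \ref{sec:polygon} contains the analytic lemmas and the proof of Theorem \ref{thm:polygon}. Section \ref{sec:square} contains the inequality for quadrilaterals and the proof of Theorem \ref{thm:square}. Throughout, $\C^n$ is the Euclidean space $\R^{2n}$, with scalar product $z\cdot w=\operatorname{Re}\sum_jz_j\overline{w_j}$ and gradient $\nabla$. Brackets denote the corresponding real $L^2$ product or $H^1$--$H^{-1}$ duality, and a prime denotes $\partial_\sigma$.

\section{Proof of Theorem \ref{thm:polygon}}\label{sec:polygon}

\subsection{Preliminary lemmas}

For a potential $F$ on $\C^n$ and a map $Z:\R\to\C^n$ we set
\[
\HH_F(Z)=\int\Big(\frac12|Z'|^2+F(Z)\Big)\,d\sigma .
\]
We first treat potentials without singularities, for which no smallness is needed.

\begin{lemma}\label{lemma:smooth}
Let $F:\C^n\to[0,\infty)$ be smooth, with bounded derivatives of orders two and three, and let $M>0$ bound the operator norm of its Hessian. If $Z_0\in H^1_{\rm loc}(\R)$ and $\HH_F(Z_0)<\infty$, then the problem
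\[
i\partial_tZ+Z''=\nabla F(Z),\qquad Z(0)=Z_0,
\]
has a solution $Z\in Z_0+C(\R,H^1)$. For all $t$ we have $\HH_F(Z(t))=\HH_F(Z_0)$ and
\begin{equation}\label{sup}
\sup_\sigma F(Z(t,\sigma))\leq\sqrt M\,\HH_F(Z_0).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives $0\leq F(z-\nabla F(z)/M)\leq F(z)-|\nabla F(z)|^2/(2M)$, so
\begin{equation}\label{grad}
|\nabla F|^2\leq2MF.
\end{equation}

\emph{Existence.} By \eqref{grad}, $\nabla F(Z_0)\in L^2$. The map $\mathcal N(u)=\nabla F(Z_0+u)$ satisfies
\[
|\mathcal N(u)|\leq|\nabla F(Z_0)|+M|u|,\qquad|\mathcal N(u)'|\leq M(|Z_0'|+|u'|),
\]
hence $\|\mathcal N(u)\|_{H^1}\leq C(1+\|u\|_{H^1})$. It is Lipschitz on bounded subsets of $H^1$, because $D^2F$ is bounded and Lipschitz and $H^1\subset L^\infty$. For $u=Z-Z_0$ the problem reads
\[
u(t)=\ell(t)-i\int_0^te^{i(t-s)\partial_\sigma^2}\mathcal N(u(s))\,ds,\qquad
\widehat{\ell(t)}(\xi)=\frac{e^{-it\xi^2}-1}{i\xi}\,\widehat{Z_0'}(\xi).
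\]
Since $|e^{-it\xi^2}-1|\leq\min(2,|t|\xi^2)$, we have $\ell\in C(\R,H^1)$. Picard iteration gives a solution, which continues as long as its $H^1$ norm stays bounded. By the linear growth of $\mathcal N$ and Gronwall's lemma, it is global.

\emph{Conservation.} Let $f=\nabla F(Z)\in C(\R,H^1)$, so that $\partial_tZ=i(Z''-f)\in C(\R,H^{-1})$. The increment $h=Z(t+\tau)-Z(t)$ satisfies $\|h\|_{L^2}^2\leq\|h\|_{H^1}\|h\|_{H^{-1}}=o(\tau)$. By Taylor's formula, $\int F(Z)$ is therefore finite and differentiable in time, with
\[
\frac d{dt}\int F(Z)=\langle f,i(Z''-f)\rangle=-\langle f',iZ'\rangle .
\]
On the other hand, $e^{-it\partial_\sigma^2}Z'(t)=Z_0'-i\int_0^te^{-is\partial_\sigma^2}f'(s)\,ds$ belongs to $C^1(\R,L^2)$. The group is unitary, so
\[
\frac d{dt}\,\frac12\|Z'\|_{L^2}^2=\langle-if',Z'\rangle=\langle f',iZ'\rangle .
\]
The two derivatives cancel.

\emph{Pointwise bound.} At each time, \eqref{grad} gives
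\[
|F(Z)'|\leq\sqrt{2MF(Z)}\,|Z'|\leq\sqrt M\Big(\frac12|Z'|^2+F(Z)\Big).
\]
The integrable function $F(Z)$ has infimum $0$, so \eqref{sup} follows by integration.
\end{proof}

Because of \eqref{sup}, a solution of small energy only sees the bottom of the potential. We may thus flatten the rest of it, singularities included.

\begin{lemma}\label{lemma:well}
Let $U\subset\C^n$ be open. Let $V$ be smooth near $\overline U$, with derivatives of orders one to three bounded on $U$, and let $W:\C^n\to[0,\infty]$ be continuous. Assume that, for some $c\in(0,1]$,
\[
cW\leq V\leq W\quad\text{on }\overline U,\qquad\inf_{\C^n\setminus U}W>0 .
\]
Then there is $\eta>0$ such that, for every $Z_0\in H^1_{\rm loc}(\R)$ with $\HH_W(Z_0)\leq\eta$, the problem
\begin{equation}\label{eqV}
i\partial_tZ+Z''=\nabla V(Z),\qquad Z(0)=Z_0,
\end{equation}
has a solution $Z\in Z_0+C(\R,H^1)$ with values in $U$, and $c\,\HH_W(Z(t))\leq\HH_W(Z_0)$ for all $t$.
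\end{lemma}

\begin{proof}
Fix $\kappa>0$ with $2\kappa<c\inf_{\C^n\setminus U}W$. Let $\theta$ be a smooth nondecreasing function with $\theta(s)\leq s$, equal to $s$ for $s\leq\kappa$ and constant for $s\geq2\kappa$. Define
\[
F=\theta(V)\ \text{ on }U,\qquad F=\theta(2\kappa)\ \text{ outside }U.
\]
As $V>2\kappa$ on $\partial U$, the function $F$ is constant near $\partial U$, and Lemma \ref{lemma:smooth} applies to it. Moreover $0\leq F\leq W$ everywhere. The open set $\{F<\kappa\}$ lies in $U$, and $F=V$ on it.

Take $\eta=\kappa/(2\sqrt M)$. Since $\HH_F(Z_0)\leq\HH_W(Z_0)\leq\eta$, the solution given by Lemma \ref{lemma:smooth} stays in $\{F<\kappa\}$. Hence it solves \eqref{eqV}, and
\[
c\,\HH_W(Z(t))\leq\HH_F(Z(t))=\HH_F(Z_0)\leq\HH_W(Z_0).\qedhere
\]
\end{proof}

The next lemma gives the uniqueness in both theorems, on any time interval.

\begin{lemma}\label{lemma:unique}
Let $\Psi$ and $\tilde\Psi$ solve \eqref{syst} on a compact interval $I\ni0$, with the same initial datum. If $\Psi$ satisfies \eqref{sep} on $I\times\R$ and $D=\Psi-\tilde\Psi\in C(I,H^1)$, then $D=0$.
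\end{lemma}

\begin{proof}
As $|\sigma|\to\infty$, $D$ tends to $0$ uniformly on $I$. Since $\tilde\Psi$ is continuous and has no collision, the distances $|\tilde\Psi_{jk}|$ are bounded below, and so are the $|\Psi_{jk}|$. Now $\big|z/|z|^2-w/|w|^2\big|=|z-w|/(|z||w|)$, so Duhamel's formula gives $\|D(t)\|_{L^2}\leq C\big|\int_0^t\|D(s)\|_{L^2}\,ds\big|$. Gronwall's lemma concludes the proof.
\end{proof}

Finally, from $a(x)=\int_1^x(s-1)\,ds/s$ we read off
\begin{equation}\label{a}
a(x)\geq\frac25(x-1)^2\quad\text{if }|x-1|\leq\frac14,\qquad a(x)\geq\frac1{40}\quad\text{if }|x-1|\geq\frac14,
\end{equation}
where $a(0)=+\infty$.

\subsection{Proof of Theorem \ref{thm:polygon}}

By \eqref{releq}, the family $\Psi_j=X_j\Phi$ solves \eqref{syst} if and only if
\[
i\partial_t\Phi+\Phi''=\omega\Big(\Phi-\frac\Phi{|\Phi|^2}\Big).
\]
The equation for the central filament, if there is one, holds trivially. Setting $\Phi(t,\sigma)=Z(\omega t,\sqrt\omega\,\sigma)$ turns this into \eqref{eqV}, with
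\[
n=1,\qquad V(z)=W(z)=\frac12a(|z|^2),
\]
and the hypothesis on $\Phi_0$ becomes $\HH_W(Z_0)\leq\eta_1$. By \eqref{a}, Lemma \ref{lemma:well} applies with $U=\{z:||z|^2-1|<1/4\}$ and $c=1$. We let $\eta_1$ be the absolute constant that it provides. We obtain a global solution $\Phi\in\Phi_0+C(\R,H^1)$ with values in $U$, and \eqref{sep} holds because $|\Psi_{jk}|/|X_{jk}|=|\Phi|$. Uniqueness follows from Lemma \ref{lemma:unique}. The last two assertions follow from
\[
\Psi_j-X_j=X_j\big((\Phi-\Phi_0)+(\Phi_0-1)\big).\qed
\]

\section{Proof of Theorem \ref{thm:square}}\label{sec:square}

\subsection{An inequality for quadrilaterals}

For $z\in\C^4$ and $j\neq k$ let $\rho_{jk}=|z_{jk}|^2/|X_{jk}|^2$. The denominator equals $2$ for the sides $12$, $23$, $34$, $14$, and $4$ for the diagonals $13$, $24$. We set
\[
U=\Big\{z\in\C^4:\ |\rho_{jk}-1|<\frac14\ \text{ for all }j<k\Big\}
\]
and introduce two potentials,
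\[
W(z)=\frac12\sum_{j<k}\big(\rho_{jk}-1-\ln\rho_{jk}\big),\qquad
V(z)=\frac12\sum_{j<k}\Big(\frac38|z_{jk}|^2-1-\ln\rho_{jk}\Big).
\]
The first appears in the energy: $\E(t)=\HH_W(\Psi(t))$. The second will generate the motion in a rotating frame.

\begin{lemma}\label{lemma:quad}
On $\overline U$ we have $\frac38W\leq V\leq W$.
\end{lemma}

\begin{proof}
Let $m=z_1-z_2+z_3-z_4$. Since $\frac12-\frac38=\frac18$ and $\frac14-\frac38=-\frac18$, Euler's quadrilateral identity gives
\begin{equation}\label{euler}
W-V=\frac1{16}\Big(\sum_{\rm sides}|z_{jk}|^2-\sum_{\rm diagonals}|z_{jk}|^2\Big)=\frac{|m|^2}{16}.
\end{equation}
It remains to prove that $|m|^2\leq10\,W$.

We bound $m$ through its scalar products with the diagonals $p=z_{13}$ and $q=z_{24}$. We have
\[
m=z_{12}+z_{34}=z_{14}+z_{32},\qquad p-q=z_{12}-z_{34},\qquad p+q=z_{14}-z_{32},
\]
and therefore
\begin{gather*}
m\cdot(p-q)=2(\rho_{12}-\rho_{34}),\qquad m\cdot(p+q)=2(\rho_{14}-\rho_{23}),\\
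p\cdot q=\tfrac14\big(|p+q|^2-|p-q|^2\big)=\rho_{14}+\rho_{23}-\rho_{12}-\rho_{34}.
\end{gather*}
On $\overline U$ we thus have $|p\cdot q|\leq1$, while $|p|^2\geq3$ and $|q|^2\geq3$. Let $A$ be the real $2\times2$ matrix with rows $p$ and $q$. The eigenvalues of the Gram matrix $AA^T$ are at least $2$, and $A^TA$ has the same eigenvalues. Hence
\begin{align*}
2|m|^2\leq(m\cdot p)^2+(m\cdot q)^2&=2(\rho_{12}-\rho_{34})^2+2(\rho_{14}-\rho_{23})^2\\
&\leq4\sum_{\rm sides}(\rho_{jk}-1)^2\leq20\,W,
\end{align*}
where the last step uses \eqref{a}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:square}}

We rotate each horizontal section about its own centroid. Define
\[
(\Pi z)_j=\frac14\sum_kz_{jk},\qquad B(z)_j=\sum_{k\neq j}\frac{z_{jk}}{|z_{jk}|^2},\qquad R_t=e^{\frac{3i}2t\,\Pi}.
\]
Then Syst.~\eqref{syst} reads $i\partial_t\Psi+\Psi''+B(\Psi)=0$, and direct differentiation gives
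\[
\nabla V(z)=\frac32\,\Pi z-B(z).
\]
The map $\Pi$ is the orthogonal projection of $\C^4$ onto $\{\sum_jz_j=0\}$. So $R_t$ is unitary, it multiplies every difference $z_{jk}$ by $e^{3it/2}$, and $X(t)=R_tX(0)$. Since $B$ takes its values in the range of $\Pi$, we also have $B(R_tz)=e^{3it/2}B(z)=R_tB(z)$. Consequently, for $\Psi=R_tZ$,
\begin{equation}\label{frame}
i\partial_t\Psi+\Psi''+B(\Psi)=R_t\big(i\partial_tZ+Z''-\nabla V(Z)\big).
\end{equation}

The hypotheses of Lemma \ref{lemma:well} hold with $c=3/8$. Indeed, the derivatives of $V$ are bounded on $U$, where the $|z_{jk}|$ are bounded above and below. Outside $U$ we have $W\geq1/80$ by \eqref{a}. The comparison of $V$ and $W$ is Lemma \ref{lemma:quad}. Let $\eta_2$ be the resulting absolute constant, and let $Z$ be the solution of \eqref{eqV} with $Z_0=\Psi(0)$.

By \eqref{frame}, $\Psi=R_tZ$ is a global solution of \eqref{syst}, and
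\[
\Psi-X=R_t\big(Z-X(0)\big)\in C(\R,H^1).
\]
It takes its values in $R_tU=U$, which gives \eqref{sep}. It is unique by Lemma \ref{lemma:unique}. Finally,
\[
\E(t)=\HH_W(Z(t))\leq\frac83\,\HH_W(Z_0)=\frac83\,\E(0).\qed
\]

\end{document}
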